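\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\def\O{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bl}{\mathbf l}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bF}{\mathbf F}
\numberwithin{equation}{section}

\title[Stability of irregular parabolic bundles]{Stability of irregular parabolic bundles in arbitrary rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which (quasi) parabolic bundles over a curve with an effective, possibly non reduced, divisor are stable for some choice of weights. Komyo, Loray and Saito answered this question in rank two over the Riemann sphere. First we extend their notion of tameness, and prove in every rank and genus that a refined parabolic bundle is stable for some weights if, and only if, it is undecomposable and tame. Second we determine all curves, divisors and ranks for which every simple parabolic bundle is stable for some weights. For instance, in rank three over the Riemann sphere with divisor $\sum n_i[t_i]$, this holds exactly when $\sum\lfloor n_i/3\rfloor\le 1$.
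\end{abstract}

\maketitle

\section{Introduction}

In this paper, we extend Theorem A of Komyo--Loray--Saito \cite{KLS} to all ranks and all genera. Let $C$ be a smooth connected projective curve of genus $g$ over $\mathbb C$. Let $D=\sum_{i\in I}n_i[t_i]$ be an effective divisor of degree $n\ge1$. A \emph{parabolic bundle} $(E,\bl)$ of rank $r$ over $(C,D)$ is a vector bundle $E$ of rank $r$ with flags
$$l_{i,1}\subset l_{i,2}\subset\cdots\subset l_{i,r-1}\subset E|_{n_i[t_i]}\qquad(i\in I),$$
where $l_{i,k}$ is a free $\O_{n_i[t_i]}$-module of rank $k$. Such objects underlie unramified irregular singular connections \cite{IS}. If arbitrary chains of submodules are allowed, we speak of a \emph{refined parabolic bundle}.

Weights are not part of these data. Each choice of weights $\bw$ gives a stability condition and a moduli space (\cite{MS}, \cite{MY}). We ask which bundles appear as stable points of at least one of these spaces. Such a bundle is necessarily \emph{simple}, that is, $\mathrm{End}(E,\bl)=\mathbb C$.

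\subsection{When the rank and the genus are small}

Assume first that $C=\mathbb P^1$ and $r=2$. For reduced $D$, it follows from \cite[Proposition 3]{AL} and \cite[Proposition 3.4]{LS} that being simple, being undecomposable and being stable for some weights are equivalent. For general $D$, Komyo, Loray and Saito consider chains $l_{i,1}\subset\cdots\subset l_{i,n_i}$ with $\length l_{i,k}=k$, and introduce a numerical condition called tameness. Their Theorem A says that
\begin{equation}\label{eq:first}
\text{$(E,\bl)$ is undecomposable and tame}\iff\text{$(E,\bl)$ is stable for some weights}
\end{equation}
for these refined parabolic bundles, and that
\begin{equation}\label{eq:second}
\text{$(E,\bl)$ is simple}\iff\text{$(E,\bl)$ is stable for some weights}
\end{equation}
for parabolic bundles. Their proof writes $E=\O(d_1)\oplus\O(d_2)$ and constructs the weights case by case.

Some cases with $g=1$ and $D$ reduced have also been studied. Fern\'andez Vargas \cite{FV} proves \eqref{eq:second} for $r=2$, $n=2$. For $r=2$ and any $n$, a partial result is \cite[Lemma 2.6]{FLM}. For $r=3$, $n=1$ and trivial determinant, the stable bundles of each chamber are described in \cite{AKL}.

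\subsection{Results}

First we discuss \eqref{eq:first}. In rank two, tameness is an inequality for each line subbundle. In Definition \ref{def:tame} we impose the analogous inequality on each weighted flag of subbundles. In rank two this gives back the definition of \cite{KLS}.

\begin{thmA}[Section \ref{sec:A}]\label{thmA}
Let $(E,\bl)$ be a refined parabolic bundle of any rank over $(C,D)$, where $C$ has any genus. Then $(E,\bl)$ is stable for some weights if, and only if, it is undecomposable and tame.
\end{thmA}

Flags cannot be replaced by single subbundles in this theorem (Remark \ref{rem:flags}). As a first consequence, \eqref{eq:second} holds for all \emph{refined} parabolic bundles of rank two over $\mathbb P^1$ (Corollary \ref{cor:ranktwo}).

Second we find the exact range of validity of \eqref{eq:second}.

\begin{thmA}[Sections \ref{sec:B} and \ref{sec:ex}]\label{thmB}
Fix $(C,D)$ and $r\ge2$. The equivalence \eqref{eq:second} holds for all parabolic bundles of rank $r$ (and of any degree) over $(C,D)$ if, and only if, we are in one of the following cases:
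\begin{itemize}
\item[(i)] $g=0$ and $n\le2$ (there is then no simple parabolic bundle);
\item[(ii)] $g=0$ and $r=2$;
\item[(iii)] $g=0$, $r=3$ and $\sum_{i\in I}\lfloor n_i/3\rfloor\le1$;
\item[(iv)] $g=0$, $r\in\{4,5\}$ and $n=3$;
\item[(v)] $g=0$, $D$ is reduced and $(r,n)=(4,4)$ or $(6,3)$;
\item[(vi)] $g=1$, $D$ is reduced and $r=2$;
\item[(vii)] $g=1$ and $(r,n)=(3,1)$.
\end{itemize}
\end{thmA}

So these are exactly the cases in which the moduli space of simple parabolic bundles is covered by moduli spaces of stable ones. Case (ii) is the result of \cite{KLS}.

\begin{remark}
The answer depends on the multiplicities of $D$, but not on the position of its points. For $C=\mathbb P^1$ and $D=n[t]$, the list reduces to the inequality $(r-2)(n-2)<4$.
\end{remark}

For Theorem \ref{thmA} we combine the minimax theorem with the submodularity of the stability index. The latter is used through ``uncrossing'', a standard device in combinatorial optimization (see \cite{EG}). For the positive part of Theorem \ref{thmB} we follow the idea of \cite{AL} and \cite{KLS} that a very destabilizing subbundle produces a nilpotent endomorphism. In higher rank this requires local estimates, and these are responsible for the list above.

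The paper is organized as follows. In Section \ref{sec:def} we define refined parabolic bundles and their stability. In Section \ref{sec:A} we define tameness and prove Theorem \ref{thmA}. In Section \ref{sec:loc} we study the nilpotent endomorphisms attached to a flag. In Section \ref{sec:B} we prove \eqref{eq:second} in the cases (i)--(vii). In Section \ref{sec:ex} we construct counterexamples in all other cases.

\section{Refined parabolic bundles and their stability}\label{sec:def}

\begin{definition}
A \emph{refined parabolic bundle} $(E,\bl)$ is a vector bundle $E$ on $C$ with chains of $\O_{n_i[t_i]}$-submodules
$$0=l_{i,0}\subset l_{i,1}\subset\cdots\subset l_{i,s_i}\subset E|_{n_i[t_i]}\qquad(i\in I),$$
where repetitions are allowed. A \emph{morphism} between two such objects with the same $s_i$ is a bundle map respecting all $l_{i,k}$. We call $(E,\bl)$ \emph{decomposable} if it is the direct sum of two nonzero refined parabolic bundles, and \emph{undecomposable} otherwise.
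\end{definition}

Let $W$ be the polytope of weights $\bw=(w_{i,k})$ with $1\ge w_{i,1}\ge\cdots\ge w_{i,s_i}\ge0$. Put $r=\rk E$. For a subbundle $F\subset E$, set
\begin{align*}
\delta(F)&=\rk F\cdot\deg E-r\deg F,\\
\epsilon_{i,k}(F)&=\rk F\cdot\length\frac{l_{i,k}}{l_{i,k-1}}
-r\length\frac{l_{i,k}\cap F|_{n_i[t_i]}}{l_{i,k-1}\cap F|_{n_i[t_i]}}.
\end{align*}

\begin{definition}
The \emph{stability index} of $F$ is $\Stab_{\bw}(F)=\delta(F)+\sum_{i,k}\epsilon_{i,k}(F)\,w_{i,k}$. We say that $(E,\bl)$ is \emph{$\bw$-stable} if $\Stab_{\bw}(F)>0$ for all subbundles $F\ne0,E$.
\end{definition}

This is the usual condition on parabolic slopes, and it extends the definition of \cite{KLS}. By the usual kernel and image argument, a stable bundle is simple, and hence undecomposable.

The vertices of $W$ are indexed by tuples $v=(k_i)_{i\in I}$ with $0\le k_i\le s_i$. At $v$ we have $w_{i,k}=1$ for $k\le k_i$ and $w_{i,k}=0$ otherwise. For subbundles $F\subset F'$ we put
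$$E^v=\ker\Big(E\to\bigoplus_iE|_{n_i[t_i]}/l_{i,k_i}\Big),\qquad F^v=F\cap E^v,\qquad (F'/F)^v=F'^v/F^v .$$
These sheaves define the induced refined parabolic structure on $F'/F$. A bundle map is a morphism exactly when it respects them for all $v$. Since $\deg F^v=\deg F-n\rk F+\sum_i\length(l_{i,k_i}\cap F|_{n_i[t_i]})$, we have
\begin{equation}\label{eq:vertex}
\Stab_v(F)=\rk F\cdot\deg E^v-r\deg F^v .
\end{equation}

\section{Tame and undecomposable refined parabolic bundles}\label{sec:A}

\subsection{Definition of tameness}

A \emph{weighted flag} $\bF$ consists of subbundles $0\ne F_1\subsetneq\cdots\subsetneq F_h\ne E$, with $h\ge1$, and real numbers $c_1,\dots,c_h>0$. We put $\delta(\bF)=\sum_pc_p\delta(F_p)$, and define $\epsilon_{i,k}(\bF)$ and $\Stab_{\bw}(\bF)$ in the same way. Let
$$N_i(\bF)=\max_{0\le k\le s_i}\ \sum_{j=1}^k\epsilon_{i,j}(\bF).$$

\begin{definition}\label{def:tame}
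We say that $(E,\bl)$ is \emph{tame} if $\delta(\bF)+\sum_iN_i(\bF)>0$ for every weighted flag $\bF$. A weighted flag violating this inequality is called \emph{bad}.
\end{definition}

Thus $\bF$ is bad if, and only if, $\Stab_v(\bF)\le0$ for all vertices $v$. In rank two, tameness says that $\sum_iN_i(L)\ge2\deg L-\deg E+1$ for each line subbundle $L$. This is the condition of \cite{KLS}; allowing $k=0$ in the maximum replaces their restriction of the sum to $i\in I_L^+$.

\subsection{Proof of Theorem \ref{thmA}}

For subbundles $F$ and $G$, let $F\vee G$ be the saturation of $F+G$. The sheaf $F\cap G$ is already a subbundle.

\begin{lem}\label{lem:submod}
For every vertex $v$ we have
$$\Stab_v(F)+\Stab_v(G)-\Stab_v(F\cap G)-\Stab_v(F\vee G)=r\length\frac{(F\vee G)^v}{F^v+G^v}\ge0 .$$
\end{lem}

\begin{proof}
Apply \eqref{eq:vertex} and the exact sequence $0\to(F\cap G)^v\to F^v\oplus G^v\to F^v+G^v\to0$.
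\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $(E,\bl)$ be $\bw$-stable. Then it is undecomposable. For each $\bF$, the affine function $\Stab_\bullet(\bF)$ is positive at $\bw$, hence at some vertex. So $(E,\bl)$ is tame.

Conversely, assume that $(E,\bl)$ is stable for no weights. The integers $\epsilon_{i,k}(F)$ are bounded, and the integers $\delta(F)$ are bounded below. So only finitely many distinct affine functions $\Stab_\bullet(F)$, with $F\ne0,E$, fail to be positive on all of $W$. No convex combination of the vertices makes all of them positive. By the minimax theorem for a finite matrix with rational entries, some rational convex combination of these functions is $\le0$ at every vertex. Clearing denominators, we get a nonempty finite family $\mathcal F$ of subbundles different from $0$ and $E$, with repetitions allowed, such that
\begin{equation}\label{eq:family}
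\sum_{F\in\mathcal F}\Stab_v(F)\le0\qquad\text{for all }v .
\end{equation}
Choose such a family of minimal cardinality and, among those, with $\sum_{F\in\mathcal F}(\rk F)^2$ maximal.

If $\mathcal F$ is totally ordered by inclusion, it defines a bad flag, and $(E,\bl)$ is not tame. Otherwise take $F,G\in\mathcal F$, neither contained in the other. Replace them by $F\cap G$ and $F\vee G$, and discard $0$ and $E$ if they occur. The index of $0$ and of $E$ is zero, so \eqref{eq:family} persists by Lemma \ref{lem:submod}. If nothing is discarded, the sum of the squares of the ranks increases, which is impossible. So the new family is smaller, and by minimality it is empty.

This means that $\mathcal F=\{F,G\}$, $F\cap G=0$ and $F\vee G=E$. Now \eqref{eq:family} and Lemma \ref{lem:submod} give $E^v=F^v\oplus G^v$ for all $v$. Since $E^v=E(-D)$ for $v=(0,\dots,0)$, we get $E=F\oplus G$. The other vertices show that this decomposition respects every $l_{i,k}$. Hence $(E,\bl)$ is decomposable.
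\end{proof}

\begin{remark}
The finiteness used above shows that the weights for which $(E,\bl)$ is stable form an open subset of $W$. So they can be taken rational and in the interior of $W$.
\end{remark}

\begin{remark}
In \cite{KLS}, a parabolic bundle is given more weights by inserting the modules $l_{i,k-1}+z^jl_{i,k}$ into its flags, where $z$ is a local coordinate at $t_i$. This does not change the endomorphisms. It does not change $N_i(\bF)$ either. Indeed, $l_{i,k}/l_{i,k-1}$ is cyclic, so the new numbers $\epsilon(F)$ are nondecreasing within each old step, and their partial sums are largest at an end of that step. By Theorem \ref{thmA}, ``stable for some weights'' has the same meaning in both conventions.
\end{remark}

\subsection{The case of rank two}

By a \emph{pair} $(F,Q)$ we mean a nonzero subbundle $F\subset E$ and a nonzero quotient bundle $Q$ of $E/F$. Inside the rational maps from $Q$ to $F$, we put
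$$\cH^v(F,Q)=\mathcal Hom(Q^v,F^v),\qquad\cH(F,Q)=\bigcap_v\cH^v(F,Q).$$
A nonzero section of $\cH(F,Q)$ gives a nonzero nilpotent endomorphism $E\to Q\to F\to E$ of $(E,\bl)$. Hence
\begin{equation}\label{eq:chi}
H^0(\cH(F,Q))=0\quad\text{and}\quad\chi(\cH(F,Q))\le0\qquad\text{if $(E,\bl)$ is simple.}
\end{equation}

\begin{cor}\label{cor:ranktwo}
A refined parabolic bundle of rank two over $(\mathbb P^1,D)$ is simple if, and only if, it is stable for some weights.
\end{cor}

\begin{proof}
By Theorem \ref{thmA}, it is enough to show that a bundle with a bad line subbundle $L$ is not simple. The stalk of $\cH^v(L,E/L)$ at $t_i$ depends only on $k_i$, and these rank one stalks are totally ordered. So $\cH(L,E/L)=\cH^v(L,E/L)$ for some $v$. This line bundle has degree $-\Stab_v(L)\ge0$, so it has a nonzero section.
\end{proof}

\section{Nilpotent endomorphisms attached to a flag}\label{sec:loc}

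In this section $(E,\bl)$ is a parabolic bundle of rank $r$, and $\bF=(F_p,c_p)_{1\le p\le h}$ is a bad flag.

\subsection{A global inequality}

Put $F_0=0$, $F_{h+1}=E$, $G_p=F_p/F_{p-1}$ and $Q_p=E/F_p$. Define $\lambda_1>\cdots>\lambda_{h+1}$ by $\lambda_p-\lambda_{p+1}=c_p$ and $\sum_p\lambda_p\rk G_p=0$. By \eqref{eq:vertex},
\begin{equation}\label{eq:bad}
r\sum_p\lambda_p\deg G_p^v=-\Stab_v(\bF)\ge0\qquad\text{for all }v .
\end{equation}
Write $\lambda^\pm=\max(\pm\lambda,0)$. For $1\le p,q\le h$, define the nonnegative numbers
$$\alpha_p=\lambda_p^+-\lambda_{p+1}^+,\qquad\beta_q=\lambda_{q+1}^--\lambda_q^- .$$
Then $\sum\alpha_p\rk F_p=\sum\lambda_p^+\rk G_p$ and $\sum\beta_q\rk Q_q=\sum\lambda_p^-\rk G_p$, and likewise for degrees. After rescaling the $c_p$, we may assume that
\begin{equation}\label{eq:norm}
\sum_p\alpha_p\rk F_p=\sum_q\beta_q\rk Q_q=1 .
\end{equation}
Let $F_+$ be the largest $F_p$ with $\alpha_p>0$, and let $Q_-$ be the largest $Q_q$ with $\beta_q>0$. They are made of the $G_p$ with $\lambda_p>0$ and with $\lambda_p<0$, respectively. So $(F_+,Q_-)$ is a pair, and so is $(F_p,Q_q)$ whenever $\alpha_p\beta_q>0$. All sums over $p,q$ below run over these pairs.

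For a pair $(F,Q)$, let $e_{i,k}(F,Q)$ be the length at $t_i$ of $\cH^v(F,Q)/\cH(F,Q)$, where $v$ is any vertex with $k_i=k$. We define the \emph{defect} $\Delta_i$ of $\bF$ at $t_i$ by
$$\bar e_{i,k}=\sum_{p,q}\alpha_p\beta_q\,e_{i,k}(F_p,Q_q),\qquad\Delta_i=\min_k\bar e_{i,k}.$$

\begin{prop}\label{prop:global}
If $(E,\bl)$ is simple, then $\sum_i\Delta_i\ge1-g$. If moreover $D$ is reduced, then $\chi(\cH(F,E/F))<0$ for all $F\neq0,E$, and $\sum_i\Delta_i>1-g$ provided that no $\lambda_p$ is zero.
\end{prop}

\begin{proof}
By \eqref{eq:norm} and \eqref{eq:bad},
$$\sum_{p,q}\alpha_p\beta_q\deg\cH^v(F_p,Q_q)=\sum_p\alpha_p\deg F_p^v-\sum_q\beta_q\deg Q_q^v=\sum_p\lambda_p\deg G_p^v\ge0 .$$
Choose $v$ with $\bar e_{i,k_i}=\Delta_i$ for all $i$. The Riemann--Roch formula gives
$$\sum_{p,q}\alpha_p\beta_q\,\chi(\cH(F_p,Q_q))\ge1-g-\sum_i\Delta_i,$$
and the left-hand side is $\le0$ by \eqref{eq:chi}.

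Assume that $D$ is reduced. Each fiber $E|_{t_i}$ has a basis adapted both to the flag and to $F|_{t_i}$. So there exist, locally on $C$, projections $E\to F$ preserving $\bl$. They form a torsor under $\cH(F,E/F)$. This torsor is non trivial, as $(E,\bl)$ is simple. Hence $H^1(\cH(F,E/F))\ne0$ and $\chi(\cH(F,E/F))<0$. If no $\lambda_p$ is zero, then $Q_-=E/F_+$, and the left-hand side above is negative.
\end{proof}

\subsection{Lattices at a multiple point}

We fix $i$ and omit it from $e_{i,k}$, $\bar e_{i,k}$ and $\Delta_i$. Put $\mu=n_i$ and $R=\O_{C,t_i}$, with uniformizer $z$. Choose a basis $u_1,\dots,u_r$ of the stalk of $E$ such that $u_1,\dots,u_k$ generate $l_{i,k}$. Extend it by $u_{j+r}=z^{-\mu}u_j$, and put
$$E^k=\sum_{j\le k}Ru_j\qquad(k\in\mathbb Z).$$
For $0\le k<r$, this is the stalk of $E^v$ when $k_i=k$. For $j\le k\le j+r$, the module $E^k/E^j$ is free of rank $k-j$ over $R/(z^\mu)$.

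A subquotient $G$ of $E$ inherits an increasing chain of lattices $G^k$ with $G^{k+r}=z^{-\mu}G^k$. The module $G^k/G^{k-1}$ is cyclic, and we denote its length by $a_k(G)$. For a pair $(F,Q)$ we have $a_k(F)+a_k(Q)\le\mu$. We put
$$H^k=\Hom(Q^k,F^k)\quad(k\in\mathbb Z/r),\qquad H=\bigcap_kH^k,$$
so that $e_k=\length(H^k/H)$.

We call $J\subset\mathbb Z/r$ \emph{sufficient} for $(F,Q)$ if $H=\bigcap_{k\in J}H^k$. If $F$ is replaced by a subbundle and $Q$ by a quotient, all $H^k$ are intersected with one linear subspace. So sufficient sets remain sufficient, and $H^k/H$ is replaced by a submodule. Note also that $H^{k'}\subset H^k$ if $k<k'$ and $F^k=F^{k'}$. Hence
$$J_0(F)=\{k\mid a_{k+1}(F)>0\}$$
is always sufficient.

When $\rk F=2$, we use the tree of homothety classes of lattices \cite[Chapter II, \S1]{Se}. The classes of $F^{k-1}$ and $F^k$ are at distance $a_k(F)$. So the $F^k$ define a closed walk of length $2\mu$, which covers a subtree with at most $\mu$ edges. For $\mu\le3$ there are two possibilities.
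\begin{itemize}
\item \emph{Split case.} The subtree is a segment. Then there are line subbundles $L',L''\subset F$ with $F^k=L'^k\oplus L''^k$ for all $k$.
\item \emph{Tripod case.} We have $\mu=3$, and the subtree consists of a center joined to three leaves. The walk passes each edge once in each direction, and each leaf is the class of some $F^k$.
\end{itemize}

Let $J$ be sufficient, and view it as a periodic subset of $\mathbb Z$. For $k\in J$, let $k^+$ be the next element of $J$, and put
$$A_k=\length(F^{k^+}/F^k),\qquad B_k=\length(Q^{k^+}/Q^k).$$

\begin{lem}\label{lem:local}
Assume that $\mu=1$, or that $\mu\le3$, $\rk F\le2$ and $\#J\le3$. Then for all $k\in J$,
\begin{equation}\label{eq:local}
\mu\,e_k\le\sum_{\substack{j,j'\in J\\ k\le j<j'<k+r}}B_jA_{j'} .
\end{equation}
\end{lem}

\begin{proof}
Put $b=\rk Q$. When $k$ is replaced by $k^+$, both sides of \eqref{eq:local} increase by $\mu(bA_k-B_k\rk F)$. So their difference is independent of $k$. Multiply by $A_k$ and sum over one period. For distinct $k,j'\in\mathbb Z/r$, each $j$ lies in exactly one of the cyclic intervals $[k,j')$ and $[j',k)$. Since $\sum B_j=\mu b$, we find that \eqref{eq:local} is equivalent to
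\begin{equation}\label{eq:avg}
\sum_kA_ke_k\le b\sum_{k<k'}A_kA_{k'},
\end{equation}
where the sums run over one period of $J$.

The inequality \eqref{eq:local} is additive when the lattices $F^k$ $(k\in J)$ split simultaneously. For $\mu=1$ they come from a flag in a fiber, so they split into lattices of rank one. For $\rk F=2$ they split unless they are the three leaves of a tripod. For $\rk F=1$ we may remove from $J$ the indices with $A_k=0$. It remains to prove \eqref{eq:avg} in the following cases.

Suppose that $\rk F=1$ and $\#J\le2$. If $J=\{k\}$, then $e_k=0$. If $J=\{k,k'\}$, then $z^{A_k}H^{k'}\subset H^k$, so $z^{A_k}$ kills $H^{k'}/H$. Likewise $z^{A_{k'}}$ kills $H^k/H$. The socles of these two modules are independent subspaces of $z^{-1}H/H$, which has dimension $b$. So $e_k/A_{k'}+e_{k'}/A_k\le b$, which is \eqref{eq:avg}.

Suppose that $J=\{k_0<k_1<k_2\}$ and $\mu=3$, and that either $\rk F=1$ and all $A_k$ are $1$, or the $F^{k_s}$ are the leaves of a tripod and all $A_k$ are $2$. Put $V_s=z^sF^{k_s}$ and $U_s=z^sQ^{k_s}$, with indices read modulo $3$. Then $H^{k_s}=\Hom(U_s,V_s)$ and $zU_s\subset U_{s+1}$. Let $U=U_0+U_1+U_2$, and let $\bar U_s$ be the image of $U_s$ in $\bar U=U/zU$. Put
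$$d_s=\dim\bar U_s,\qquad f_s=\dim\bar U/(\bar U_{s+1}+\bar U_{s+2}).$$
Since the three subspaces span $\bar U$, we have
\begin{equation}\label{eq:three}
f_s\le d_s,\qquad d_s+f_{s+1}+f_{s+2}\le b .
\end{equation}
Multiplication by $z$ maps $U/(U_{s-1}+U_s+zU)$ onto $(zU+U_s)/U_s$. Therefore
$$\length(U/U_s)\le b-d_s+f_{s+1}.$$
In rank one the $V_s$ coincide, so $e_{k_s}=\length(U/U_s)$, and \eqref{eq:three} gives $\sum e_{k_s}\le3b$. For the tripod, each $V_s$ has colength one in $V=V_0+V_1+V_2$. On $\Hom(U,V)$, the requirement $\varphi(U_s)\subset V_s$ amounts to $d_s$ linear conditions. Hence $e_{k_s}\le2\length(U/U_s)-b+d_0+d_1+d_2$. By \eqref{eq:three},
$$\sum_se_{k_s}\le3b+\sum_sd_s+2\sum_sf_s\le6b .$$
In both cases we have obtained \eqref{eq:avg}.
\end{proof}

\begin{cor}\label{cor:defect}
Let $J$ be sufficient for $(F_+,Q_-)$, and assume the hypothesis of Lemma \ref{lem:local} for this pair. Put $X_k=\mu^{-1}\sum_p\alpha_pA_k(F_p)$ and $Y_k=\mu^{-1}\sum_q\beta_qB_k(Q_q)$. Then $\sum X_k=\sum Y_k=1$ and
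\begin{equation}\label{eq:defect}
\Delta\le\frac\mu2\Big(1-\max\Big\{\sum_kX_k^2,\ \sum_kY_k^2\Big\}\Big).
\end{equation}
In particular, $\Delta\le\frac12(1-1/\rk F_+)$ when $\mu=1$.
\end{cor}

\begin{proof}
Applying Lemma \ref{lem:local} to all $(F_p,Q_q)$, we get $\bar e_k\le\mu\sum_{k\le j<j'<k+r}Y_jX_{j'}$. The count which gave \eqref{eq:avg} now gives
$$\sum_kX_k\bar e_k\le\mu\sum_{k<k'}X_kX_{k'},\qquad\sum_kY_k\bar e_{k^+}\le\mu\sum_{k<k'}Y_kY_{k'} .$$
This proves \eqref{eq:defect}. For $\mu=1$, take $J=\mathbb Z/r$. Then at most $\rk F_+$ of the $X_k$ are nonzero.
\end{proof}

\subsection{The defect in rank three}

\begin{lem}\label{lem:three}
Let $r=3$ and let $L\subset E$ be a line subbundle. Then $e_k(L,E/L)\le\lfloor\mu/3\rfloor$ for some $k$.
\end{lem}

\begin{proof}
Write $a_k=a_k(L)$, so that $a_1+a_2+a_3=\mu$. After shifting the indices, $a_3$ is the largest of the three. Put $P^k=\Hom(E^k,L^k)$ and
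$$P=\bigcap_kP^k=\{\varphi\mid\varphi(u_j)\in L^j\text{ for all }j\}.$$
Using the basis $u_{k-2},u_{k-1},u_k$ of $E^k$, we get $\length(P^k/P)=2a_k+a_{k-1}$.

The trace of $\varphi\in P^k$ is the scalar by which it acts on $L^k$. So the trace maps $P^k$ onto $R$, with kernel $H^k$. An element of $P$ acts on $E^j/E^{j-1}\cong R/(z^\mu)$ with image of length at most $a_j$. So its diagonal entries, and hence its trace, are divisible by $z^{\mu-a_3}$. It follows that $e_k\le2a_k+a_{k-1}-(\mu-a_3)$. In particular $e_2\le a_2$ and $e_1\le\mu-2a_2$, so $e_1+2e_2\le\mu$.
\end{proof}

\subsection{The defect in ranks four and five}

\begin{prop}\label{prop:five}
Assume that $r\in\{4,5\}$ and $\rk F_+\le\rk Q_-$. Then $\Delta\le\frac23$ if $\mu=2$, and $\Delta<1$ if $\mu=3$.
\end{prop}

\begin{proof}
Write $F=F_+$ and $Q=Q_-$, so $\rk F\le2$. If $r=4$, we add one more basis vector to the stalk of $E$, as a new step of the chain, and let it map to zero in $Q$. This only repeats one of the $H^k$. So we may assume $r=5$. We shift the indices $k$ freely.

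\smallskip
\emph{Step 1: two criteria.} The conclusion holds in each of the following situations.
\begin{itemize}
\item[(I)] There is a sufficient set $J$ with $\#J\le1+\rk F$.
\item[(II)] We have $\mu=3$, $\rk F=2$ and $zH^0\subset H$, and there is a sufficient set $J\ni0$ with $\#J=4$.
\end{itemize}
In situation (I), \eqref{eq:defect} gives $\Delta\le\mu/3$. Suppose that $\mu=3$ and $\Delta=1$. Then $\#J=3$, so $2=\rk F\le\rk Q$, and all $X_k$ and $Y_k$ equal $\frac13$. Since $r=5$, some $k\in J$ has $k^+=k+1$. For this $k$ we have $\sum\alpha_pa_{k+1}(F_p)=1$, whereas $\sum\alpha_p<1$ by \eqref{eq:norm}. So $a_{k+1}(F)\ge2$. In the same way $a_{k+1}(Q)\ge2$. This contradicts $a_{k+1}(F)+a_{k+1}(Q)\le3$.

In situation (II), we have $e_0(F_p,Q_q)\le\rk F_p\cdot\rk Q_q$ for all $p,q$. So $\bar e_0\le1$, with equality only if $H^0=z^{-1}H$. In that case $H'=\bigcap_{k\in J\setminus\{0\}}H^k$ satisfies $H'\cap z^{-1}H=H$. So $H'=H$, and we are in situation (I).

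\smallskip
\emph{Step 2: three rules.} The following hold for $F$, and for any subbundle of $F$ in its place.
\begin{itemize}
\item[(a)] We have $z^{\mu-a_k(F)}Q^k\subset Q^{k-1}$. If $F^{k+2}/F^k$ is not cyclic, then $z^{\mu-1}Q^{k+2}\subset Q^k$.
\item[(b)] If $0<a_k(F)<\mu$ and $F^k\subset F^{k-1}+zF^j$ with $k<j<k+5$, then $$z^{\mu-1-a_k(F)}Q^k\subset Q^{k-1}+z^{\mu-1}Q^j.$$
\item[(c)] If $F^{k+1}/F^{k-1}$ is cyclic, $a_k(F)>0$ and $a_{k+1}(F)=1$, then $H^{k-1}\cap H^{k+1}\subset H^k$. In particular $J_0(F)\setminus\{k\}$ is sufficient.
\end{itemize}
The first part of (a) is clear. For the second, a non cyclic submodule of $E^{k+2}/E^k$ contains its socle. For (b), choose $f\in F^j$ with $zf\equiv z^{\mu-a_k(F)}u_k$ modulo $E^{k-1}$. As $E^j/E^{k-1}$ is free over $R/(z^\mu)$, we get $f\equiv z^{\mu-1-a_k(F)}u_k$ modulo $E^{k-1}+z^{\mu-1}E^j$. Now project to $Q$.

For (c), we have $F^k=F^{k-1}+zF^{k+1}$, so (b) applies with $j=k+1$. Let $\varphi\in H^{k-1}\cap H^{k+1}$. If $a_k(F)=\mu-1$, then $\varphi(Q^k)\subset F^{k-1}+z^{\mu-1}F^{k+1}\subset F^k$. Otherwise $\mu=3$ and $a_k(F)=1$, and $z\varphi(Q^k)\subset F^{k-1}$. Then $\varphi(Q^k)$ maps into the socle of $F^{k+1}/F^{k-1}$, which is $F^k/F^{k-1}$. This proves the inclusion. The last assertion follows, because $k-1\in J_0(F)$ and $H^{k+1}$ contains $H^{k'}$ for the first $k'>k$ in $J_0(F)$.

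\smallskip
\emph{Step 3: line subbundles.} Let $L\subset F$ have rank one. We have $\#J_0(L)\le\mu$. If $\#J_0(L)=3$, then $a_k(L)=a_{k+1}(L)=1$ for some $k$, since $r=5$, and we remove $k$ by (c). So $(L,Q)$ has a sufficient set $J(L)\subset J_0(L)$ with at most two elements. If $\rk F=1$, we are in situation (I). From now on $\rk F=2$.

\smallskip
\emph{Step 4: $\mu=2$.} By (I) we may assume that $(a_1(F),\dots,a_5(F))=(1,1,1,1,0)$, so that $J_0(F)=\{0,1,2,3\}$. If $F^2/F^0$ is cyclic, we remove $1$ by (c). Otherwise $F^0=zF^2$, and $zQ^2\subset Q^0$ by (a). Then $H^0\subset H^2$, and we remove $2$. In both cases (I) holds.

\smallskip
\emph{Step 5: $\mu=3$, tripod case.} The set $J_0(F)$ has one index at each leaf and at most two at the center. Suppose that $a_k(F)>0$ for each central $k\in J_0(F)$. Then $F^{k-1}$ and $F^{k+1}$ are distinct leaves, and (c) applies. So the three indices at the leaves are sufficient, and (I) holds.

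Otherwise two consecutive indices lie at the center. We may then assume that $(a_1(F),\dots,a_5(F))=(2,2,1,0,1)$, so that $J_0(F)=\{0,1,2,4\}$. The modules $F^2/F^0$ and $F^4/F^0$ are killed by $z^3$ and have lengths $4$ and $5$. So $F^0\subset zF^2$ and $F^0\subset z^2F^4$. By (a), $zQ^1\subset Q^0$ and $z^2Q^2\subset Q^0$. Also $z^3Q^4\subset Q^0$. Hence $zH^0\subset H^1\cap H^2\cap H^4$, and (II) holds.

\smallskip
\emph{Step 6: $\mu=3$, split case.} Now $H^k=H^k(L')\oplus H^k(L'')$, where $H^k(L)=\Hom(Q^k,L^k)$. So $J(L')\cup J(L'')$ is sufficient. Since $F^k/F^{k-1}$ is cyclic, $J_0(L')$ and $J_0(L'')$ are disjoint. By (I), we may assume that neither $L'$ nor $L''$ has a sufficient set with one element.

For $L=L',L''$, the construction in Step 3 gives $J(L)=\{p,q\}$ with $p<q<p+5$ and
$$L^p=z^2L^q,\qquad a_{q+1}(L)=1,\qquad a_{p+1}(L)=2\ \text{ unless }p+1\in J_0(L).$$
Moreover $q\ne p+1$, since otherwise (c) would remove $q$. Denote these indices by $p',q'$ for $L'$ and by $p'',q''$ for $L''$. Exchanging $L'$ and $L''$ if necessary, we may assume that $p''=0$ and $p'\in\{1,2\}$. Recall that $z^3Q^k\subset Q^0$ for $k\le5$. This gives $zH^0(L'')\subset H^{q''}(L'')$. There are three cases.

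\begin{itemize}
\item $p'=1$. Then $a_1(L'')=2$, and (a) gives $zH^0\subset H^1$. Also $L'^0=L'^1=z^2L'^{q'}$ with $q'\le4$, so $zH^0(L')\subset H^{q'}(L')$. Thus (II) holds.

\item $p'=2$ and $q'=6$. Again $1\in J_0(L')$, so $a_1(L'')=2$ and $zH^0\subset H^1=H^{q'}$. We have $L'^0=zL'^2$, and $F^2/F^0$ is not cyclic. So (a) gives $zH^0(L')\subset H^2(L')$. Thus (II) holds.

\item $p'=2$ and $q'=4$. Then $q''=3$, so $a_3(L')=2$ and $L'^3=zL'^5$. Rule (b) for $L'$ gives $Q^3\subset Q^2+z^2Q^5$. As $L''^3=zL''^5$, we get $H^2(L'')\cap H^5(L'')\subset H^3(L'')$. Thus $\{0,2,4\}$ is sufficient, and (I) holds.\qedhere
\end{itemize}
\end{proof}

\section{Stability of simple parabolic bundles (Proof of Theorem \ref{thmB}, sufficiency)}\label{sec:B}

In case (i), the sheaf of endomorphisms of $(E,\bl)$ has Euler characteristic $r^2-nr(r-1)/2\ge r\ge2$. So no parabolic bundle is simple, and none is stable. Case (ii) is contained in Corollary \ref{cor:ranktwo}.

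In the other cases, let $(E,\bl)$ be simple. By Theorem \ref{thmA}, it is enough to derive a contradiction from a bad flag $\bF$. Consider the dual parabolic bundle $(E^\vee,\{l_{i,r-k}^\perp\})$. It is simple, and its sheaves $(E^\vee)^v$ are, up to twists and renumbering, the duals of the $E^v$. By \eqref{eq:vertex}, the annihilators of the $F_p$ form a bad flag in it, for which the ranks of $F_+$ and $Q_-$ are exchanged. So we may assume that
$$\rk F_+\le\rk Q_-,\qquad\text{and hence}\qquad\rk F_+\le r/2 .$$

\emph{Case (iii).} Here $F_+=F_1$ has rank one and $\alpha_1=1$. If $\rk Q_-=1$, there is only one pair and its lattices $H^k$ are totally ordered, so all $\Delta_i$ vanish. If $\rk Q_-=2$, then $Q_-=E/F_1$, and $\sum_q\beta_q<1$ by \eqref{eq:norm}. Since $e_{i,k}(F_1,Q_q)\le e_{i,k}(F_1,Q_-)$, Lemma \ref{lem:three} gives $\Delta_i\le\lfloor n_i/3\rfloor\sum_q\beta_q$. In both cases $\sum\Delta_i<1$, which contradicts Proposition \ref{prop:global}.

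\smallskip
\emph{Case (iv).} By Corollary \ref{cor:defect} and Proposition \ref{prop:five}, a point of multiplicity $1$, $2$ or $3$ has defect $\le\frac14$, $\le\frac23$ or $<1$, respectively. Since $n=3$, we get $\sum\Delta_i<1$, again a contradiction.

\smallskip
\emph{Cases (v) and (vi).} By Proposition \ref{prop:global} and Corollary \ref{cor:defect},
$$1-g\le\sum_i\Delta_i\le\frac n2\Big(1-\frac1{\rk F_+}\Big)\le\frac n2\Big(1-\frac2r\Big)=1-g .$$
So $\rk F_+=\rk Q_-=r/2$, and no $\lambda_p$ is zero. But then the first inequality is strict.

\smallskip
\emph{Case (vii).} The defect is zero by Corollary \ref{cor:defect}. So some $\lambda_p$ vanishes, by Proposition \ref{prop:global}. Then $h=2$ and $c_1=c_2$, and therefore
$$\deg\cH^v(F_1,Q_1)+\deg\cH^v(F_2,Q_2)=-\Stab_v(F_1)-\Stab_v(F_2)\ge0\qquad\text{for all }v .$$
Put $\sigma_k=e_k(F_1,Q_1)+e_k(F_2,Q_2)$. For each of these two pairs and $J=\mathbb Z/3$, the right-hand side of \eqref{eq:local} takes the values $0,1,2$ as $k$ varies. So $\sigma_0+\sigma_1+\sigma_2\le6$. The difference $\sigma_k-\sigma_{k-1}=3(a_k(F_1)-a_k(Q_2))$ is nonzero when $a_k(F_1)=1$. So $\sigma_k\le1$ for some $k$. As $g=1$, we get
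$$\chi(\cH(F_1,Q_1))+\chi(\cH(F_2,Q_2))\ge-1 .$$
But both terms are negative by Proposition \ref{prop:global}. This ends the proof of sufficiency.\qed

\section{Counterexamples (Proof of Theorem \ref{thmB}, necessity)}\label{sec:ex}

\subsection{Construction of simple parabolic bundles}

The following lemma is a standard argument on extensions of orthogonal simple objects (compare \cite{Ri}).

\begin{lem}\label{lem:simple}
Let $0=F_0\subset\cdots\subset F_{h+1}=E$ be a flag of subbundles of $(E,\bl)$, and give all subquotients their induced structures. Assume that the $G_p=F_p/F_{p-1}$ are simple, that there is no nonzero morphism $G_p\to G_q$ for $p\ne q$, and that none of the extensions $F_{p+1}/F_{p-1}$ of $G_{p+1}$ by $G_p$ splits. Then $(E,\bl)$ is simple.
\end{lem}

\begin{proof}
Let $\varphi\ne0$ be an endomorphism. Take $p$ minimal with $\varphi(F_p)\ne0$, and $q$ minimal with $\varphi(F_p)\subset F_q$. The induced morphism $G_p\to G_q$ is nonzero, so $p=q$ and it is a nonzero scalar. Hence $\varphi$ is not nilpotent. The same argument shows that all morphisms $F_p\to E/F_p$ vanish. So every endomorphism preserves the flag and acts on each $G_p$ by a scalar. If two consecutive scalars were different, the corresponding extension would split. So the endomorphism is a scalar plus a nilpotent, and the nilpotent part is zero.
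\end{proof}

We build extensions as follows. Cover $C$ by two affine open sets, the first containing the support of $D$ and the second disjoint from it. Choose a parabolic structure on $\bigoplus G_p$, and reglue this bundle by $1+\sum\nu_p$, where $\nu_p\colon G_{p+1}\to G_p$ is defined on the overlap. The subbundles $G_1\oplus\cdots\oplus G_p$ give a flag $F_p$ in the new bundle. Suppose that the structure induced on $G_p\oplus G_{p+1}$ is the direct sum structure. Then $F_{p+1}/F_{p-1}$ splits if, and only if, $\nu_p$ is zero in $H^1$ of the sheaf of morphisms from $G_{p+1}$ to $G_p$. If this $H^1$ is nonzero, we can therefore make the extension non split.

From now on we put
$$m=\lfloor r/2\rfloor,\qquad\kappa=g-1+\frac n2\Big(1-\frac1m\Big).$$

\begin{lem}\label{lem:pair}
Assume that $g\le1$, $\kappa\ge0$ and $(g,m,n)\ne(1,1,1)$. Then there are simple parabolic bundles $A$ and $B$ of rank $m$ and of the same degree, with no nonzero morphism between them in either direction, such that each of the vector bundles $A^\vee$, $B^\vee$, $A(-D)$, $B(-D)$ has $H^0=0$ and $H^1\ne0$.
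\end{lem}

\begin{proof}
If $g=1$, take two non isomorphic stable bundles of rank $m$ and degree one \cite{At}, with arbitrary parabolic structures. Since $mn>1$, the four bundles are stable of negative degree.

Let $g=0$. Then $m=2$ and $n\ge4$, or $m\ge3$ and $n\ge3$. We construct $A$ and $B$ with the same underlying bundle $\O(1)^s\oplus\O(2)^{s'}$, where $s,s'\ge1$. This implies the conditions on cohomology.

Let $M$ be a line bundle, and let $V$ be a simple parabolic bundle such that
$$H^0(V^\vee\otimes M)=H^0(V\otimes M^{-1}(-D))=0 .$$
For $0\ne\xi\in H^1(V^\vee\otimes M)$, let $V_\xi$ be the corresponding extension of $V$ by $M$. Its flags are $M|_{n_i[t_i]}$ followed by the preimages of the flags of $V$. Let $V'$ and $\xi'$ satisfy the same assumptions, and let $\varphi\colon V_\xi\to V'_{\xi'}$ be a morphism. The induced map $M\to V'$ vanishes on $D$, so it is zero. Hence $\varphi$ induces a scalar $c$ on $M$ and a morphism $\psi\colon V\to V'$, with $c\xi=\psi^*\xi'$. If $\psi=0$, then $c=0$, and $\varphi$ comes from a map $V\to M$, so $\varphi=0$. It follows that $V_\xi$ is simple. It also follows that $\varphi=0$ if there is no nonzero morphism $V\to V'$, or if $V=V'$ and $\xi,\xi'$ are linearly independent.

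For $m=2$, take $V=\O$, $M=\O(-3)$ and two independent classes. Both extensions have underlying bundle $\O(-2)\oplus\O(-1)$. For $m=3$, first extend $\O$ by $\O(-2)$ to get a simple parabolic bundle $V$ with underlying bundle $\O(-1)^2$. Then take $M=\O(-3)$ and two independent classes. Both extensions have underlying bundle $\O(-2)^2\oplus\O(-1)$. In both cases we twist by $\O(3)$.

To pass from $m\ge3$ to $m+1$, we may assume that $s'\ge2$, after replacing $A$ and $B$ by their duals twisted by $\O(3)$ if necessary. Take $M=\O$ and any nonzero classes $\xi$ and $\xi'$. Then $A_\xi$ and $B_{\xi'}$ have underlying bundle $\O(1)^{s+2}\oplus\O(2)^{s'-1}$, and they have the required properties.
\end{proof}

\subsection{Simple parabolic bundles which are not tame}

\begin{prop}\label{prop:examples}
There is a simple parabolic bundle of rank $r\ge2$ over $(C,D)$ which is not tame in each of the following cases:
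\begin{itemize}
\item[(1)] $g\ge2$;
\item[(2)] $g\le1$, $r$ is even and $\kappa>0$;
\item[(3)] $g\le1$, $r$ is even, $\kappa=0$ and $D$ is not reduced;
\item[(4)] $g\le1$, $r$ is odd, $\kappa\ge0$ and $(g,r,n)\ne(1,3,1)$;
\item[(5)] $g=0$, $r=3$ and $\sum_i\lfloor n_i/3\rfloor\ge2$.
\end{itemize}
\end{prop}

\begin{proof}
In each case we check the assumptions of Lemma \ref{lem:simple} and exhibit a bad flag. In (2)--(4), $A$ and $B$ are given by Lemma \ref{lem:pair}. We denote their flags at $t_i$ by $A_{i,j}$ and $B_{i,j}$, for $0\le j\le m$.

\smallskip
(1) Let $G_1,\dots,G_r$ be pairwise non isomorphic line bundles of degree zero, and put $l_{i,k}=(G_1\oplus\cdots\oplus G_k)|_{n_i[t_i]}$. Since $h^1(G_{p+1}^{-1}\otimes G_p)=g-1>0$, all consecutive extensions can be made non split. We have $\deg G_1^v\ge\deg G_p^v$ for all $p$ and $v$. So $F_1$ is bad.

\smallskip
(2) Put $G_1=A$, $G_2=B$ and
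\begin{equation}\label{eq:shuffle}
l_{i,2j-1}=A_{i,j}\oplus B_{i,j-1},\qquad l_{i,2j}=A_{i,j}\oplus B_{i,j}.
\end{equation}
Because of the even steps, morphisms for the induced structures are morphisms of the parabolic bundles $A$ and $B$. So $G_1$ and $G_2$ are simple, with no nonzero morphism between them. For maps $B\to A$ the odd steps impose no further condition. The sheaf of these morphisms therefore has Euler characteristic
$$m^2(1-g)-nm(m-1)/2=-m^2\kappa<0,$$
and the extension can be made non split. Finally, $\Stab_v(F_1)=m(\deg G_2^v-\deg G_1^v)\le0$ for all $v$.

\smallskip
(3) Say $n_1\ge2$, and let $z$ be a local coordinate at $t_1$. Take $E=A\oplus B$ with the flags \eqref{eq:shuffle}, except that we put
$$l_{1,1}=\langle u+z^{n_1-1}u'\rangle,$$
where $u$ and $u'$ generate $A_{1,1}$ and $B_{1,1}$. The even steps are unchanged, so $G_1=A$ and $G_2=B$ are again simple, with no nonzero morphism between them. The module $l_{1,1}$ is cyclic, and it induces modules of lengths $n_1-1$ on $G_1$ and $1$ on $G_2$. Both are nonzero, so the extension does not split. Since $n_1-1\ge1$, we still have $\deg G_1^v\ge\deg G_2^v$ for all $v$. So $F_1$ is bad.

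\smallskip
(4) Put $G_1=A$, $G_2=\O$ and $G_3=B$. Let $l_{i,1}=\O|_{n_i[t_i]}$, and let $l_{i,k+1}$ be the sum of $l_{i,1}$ and the $k$-th module of \eqref{eq:shuffle}. For $V=A,B$, the sheaves of morphisms $\O\to V$ and $V\to\O$ are $V(-D)$ and $V^\vee$. By Lemma \ref{lem:pair}, there is no nonzero morphism between distinct $G_p$, and both consecutive extensions can be made non split. The flag $F_1\subset F_2$ with $c_1=c_2$ is bad, because
$$\Stab_v(F_1)+\Stab_v(F_2)=r(\deg G_3^v-\deg G_1^v)\le0 .$$

\smallskip
(5) Choose integers $0\le\gamma_i\le n_i/3$ with $\sum\gamma_i=2$. Note that $n\ge6$. Put $G_1=\O$, $G_2=\O(5-n)$ and $G_3=\O(1-n)$. With a local coordinate $z$ and local generators $u_1,u_2,u_3$ at $t_i$, put
$$l_{i,1}=\langle u_3\rangle,\qquad l_{i,2}=\langle u_3,\ u_1+z^{\gamma_i}u_2\rangle .$$
The modules induced by $(l_{i,1},l_{i,2})$ on $G_1$, $G_2$ and $G_3$ have lengths $(0,\gamma_i)$, $(0,n_i-\gamma_i)$ and $(n_i,n_i)$. The sheaf of morphisms $G_p\to G_q$ is a line bundle of degree $\min_v(\deg G_q^v-\deg G_p^v)$. These degrees are the following:
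\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$(p,q)$&$(2,1)$&$(3,1)$&$(3,2)$&$(1,2)$&$(1,3)$&$(2,3)$\\
\hline
degree&$-1$&$-1$&$4-n$&$5-n$&$1-n$&$-4$\\
\hline
\end{tabular}
\end{center}
All are negative. Since $4-n\le-2$, the extension of $G_3$ by $G_2$ can be made non split. The extension of $G_2$ by $G_1$ does not split at a point with $\gamma_i>0$, for the same reason as in (3). Finally,
$$\Stab_v(F_1)\le6-2n+\sum_i\max\{0,\ n_i,\ 2n_i-3\gamma_i\}=0,$$
so $F_1$ is bad.
\end{proof}

By Theorem \ref{thmA}, these bundles are stable for no weights. It remains to check that they cover every case outside the list of Theorem \ref{thmB}. For $g\ge2$ this is (1).

Let $g=1$. Then $\kappa=0$ for $r\le3$ and $\kappa>0$ for $r\ge4$. So (2)--(4) leave only the cases (vi) and (vii).

Let $g=0$. Outside (i)--(iv), either (5) applies, or $r\in\{4,5\}$ and $n\ge4$, or $r\ge6$ and $n\ge3$. In the last two cases $\kappa\ge0$. For even $r$, equality holds only when $(r,n)=(4,4)$ or $(6,3)$. So (2)--(4) leave only the case (v). This completes the proof of Theorem \ref{thmB}.\qed

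\begin{remark}\label{rem:flags}
Consider the example (4) with $g=1$, $r=3$ and $D$ reduced of degree at least two. A bad flag with $h=1$ would have no vanishing $\lambda_p$, and all its defects would be zero by \eqref{eq:defect}. Proposition \ref{prop:global} excludes this. So each subbundle $F\ne0,E$ satisfies $\Stab_{\bw}(F)>0$ for some $\bw$, although the bundle is simple and is stable for no weights. Hence flags are needed in Definition \ref{def:tame}.
\end{remark}

\end{document}
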